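\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Explicit Trajectory Codes on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trajectory code assigns a symbol to each state of a system at each time, so that two evolutions receive different symbols at most of the times when their states differ. Ostrovsky, Rabani and Schulman proved that such codes exist over a constant alphabet on every graph of bounded degree, and they constructed them efficiently on grids. Tree codes, which were recently made explicit, are the special case of a walk that always moves away from the root of a tree. We construct explicit trajectory codes, with constant alphabet and distance $1-\varepsilon$, for walks that move freely in both directions on a tree. The result extends to every graph whose vertices can be stored on finitely many stacks. This class contains the configuration graphs of multitape Turing machines, Cayley graphs of right-angled Artin groups and closed hyperbolic $3$-manifold groups, and the state graph of an unstable scalar plant. Over any memoryless channel of positive capacity, the codes give real-time state estimation with an encoder that keeps no history and a decoder that runs in expected polynomial time.
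\end{abstract}

\maketitle

\section{Introduction}

A sensor that reports on a moving system over a noisy channel has to encode its observations as they arrive. Two kinds of codes serve this purpose. A \emph{tree code} \cite{Sch} computes each symbol from the entire history of the system. A \emph{trajectory code} \cite{ORS} computes it from the present state and the time alone, so two histories that reach the same state must produce the same symbol. A tree code is a trajectory code for one particular state graph, the tree with all edges directed away from the root.

Both kinds of codes exist with a constant alphabet and distance arbitrarily close to one, by probabilistic arguments. Ostrovsky, Rabani and Schulman \cite{ORS} gave an efficient construction for grids, which have polynomial growth, and left state graphs of exponential growth open. The directed tree was settled recently by Dittmer and Ostrovsky \cite{DO} and by Wang \cite{Wang}. The guarantee of a tree code, however, says nothing about the states of a system that can undo a step. To our knowledge, no explicit trajectory code with constant alphabet and constant distance was known for the undirected binary tree, which is the state graph of a single stack. The same graph underlies the layered codes of Gupta and Zhang \cite{GZ}, who prove that these codes exist and propose extending the theory of tree codes to graphs.

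\subsection*{Our contributions.}
We construct an explicit trajectory code of distance $1-\varepsilon$ over a constant alphabet on every undirected regular tree (Theorem~\ref{thm:tree}). The main step is a packing bound (Lemma~\ref{lem:packing}). It allows Reed--Solomon encodings of all scales of a stack to share one channel of constant rate, however often the stack is erased and rewritten.

We then transfer the code to every graph with an efficient Lipschitz injection into a product of trees (Theorem~\ref{thm:stacks}). We also give a decoder whose running time is governed by the longest burst of errors (Theorem~\ref{thm:decode}). Section~\ref{sec:app} applies these results to Turing machines, Cayley graphs and unstable plants. We do not obtain polynomial-time decoding from arbitrary error patterns, and we do not treat all graphs of bounded degree.

\section{Trajectory Codes}

A \emph{state graph} $G=(V,E)$ is a directed graph in which loops are allowed. An undirected graph is read as containing both orientations of each edge and a loop at each vertex, so a walk on it may stand still. A \emph{labeling} is a map $\chi:V\times\N\to\Sigma$, where $\Sigma$ is a finite alphabet. Given two walks $(v_t)$ and $(v'_t)$, we call $t$ a \emph{collision} if $v_t\ne v'_t$ and $\chi(v_t,t)=\chi(v'_t,t)$.

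\begin{definition}[Trajectory code \cite{ORS}]\label{def:code}
A labeling is a trajectory code of distance $1-\varepsilon$ if, for any two walks with $v_0=v'_0$ and every $T$,
\[
\#\{t\le T: t\text{ is a collision}\}\le\varepsilon\cdot\#\{t\le T: v_t\neq v'_t\}.
\]
\end{definition}

Equivalently, the Hamming distance between the two label sequences is at least $1-\varepsilon$ times the Hamming distance between the two walks. Vertices are given to algorithms by names, which are finite strings. The code is \emph{explicit} if a deterministic algorithm computes $\chi(v,t)$ in time polynomial in $t$ and the length of the name of $v$.

\section{Main Results}

We start with trees, pass to more general state graphs, and then turn to decoding.

\subsection{Trees}

Let $A$ be a finite alphabet. We regard the set $A^*$ of finite words as an undirected tree in which $v$ is adjacent to $vx$ for each $x\in A$. A step of a walk appends a letter, deletes the last letter, or does nothing.

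\begin{theorem}[Explicit trajectory codes on trees]\label{thm:tree}
For every finite alphabet $A$ and every $\varepsilon>0$, the tree $A^*$ has an explicit trajectory code of distance $1-\varepsilon$ over an alphabet that depends only on $|A|$ and $\varepsilon$.
\end{theorem}

The two obvious uses of a tree code do not prove this. If we encode the sequence of moves, then the symbol is not a function of the current word. If we send the last symbol of the encoding of the current word, then two walks can stop at different words with the same symbol and stay there.

The idea of the construction is as follows. We cut the word into cells and read each cell as a polynomial in a variable $z$. The cells at depth about $2^j$ below the end of the word form the block of scale $j$. We evaluate a Reed--Solomon encoding of this block, multiply the value by $z^{wj}$, and add up the results over all $j$. The sum is only a constant factor longer than one summand. Now subtract the sums belonging to two walks. If one scale has strictly the largest degree in $z$, we say that it leads. The difference can then vanish only at a root of a nonzero polynomial attached to the leading block.

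Backtracking causes two difficulties. First, the walks can linger where two scales tie. We avoid this by using many weights $w$ at once. Second, they can repeatedly write and erase short blocks of high degree, so that a long block leads only at a sparse and irregular set of times. We therefore keep changing the evaluation point and count the roots of all leading blocks together. In $N$ steps the walks may form blocks of total size of order $N\log N$. Lemma~\ref{lem:packing} shows that the blocks that ever lead have total size $O(N)$.

\subsection{Graphs Represented by Stacks}

Theorem~\ref{thm:tree} applies to any system whose state can be kept on a fixed number of stacks.

\begin{definition}[Stack representation]
A stack representation of $G$ is an injective map $\psi=(\psi_1,\dots,\psi_d):V\to(A^*)^d$, computable in polynomial time, for which there is a constant $c$ such that $\dist(\psi_i(x),\psi_i(y))\le c$ for every edge $(x,y)$ and every $i$.
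\end{definition}

\begin{theorem}[Explicit trajectory codes for stack systems]\label{thm:stacks}
If $G$ has a stack representation, then for every $\varepsilon>0$ it has an explicit trajectory code of distance $1-\varepsilon$. The alphabet depends only on $|A|$, $c$, $d$ and $\varepsilon$.
\end{theorem}

No lower bound on distances is required of $\psi$. In particular, the hypothesis passes to subgraphs, even when they are badly distorted.

\subsection{Decoding}

Call $G$ \emph{effective} if it has a stack representation, its out-degrees are at most a constant $\Delta\ge2$, and the out-neighbors of a vertex can be listed in polynomial time under names that are longer by at most a constant. Fix a starting vertex $v_0$ and a code of distance $2/3$ from Theorem~\ref{thm:stacks}.

The decoder receives a corrupted copy of the labels of a walk at times $1,\dots,t$. An interval of times is \emph{noisy} if at least a sixth of its labels are corrupted. For $0\le a\le t$, let $\rho_a$ be the largest $r\le t-a$ such that $(a,a+r]$ is noisy, with $\rho_a=0$ if there is none.

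\begin{theorem}[Decoding]\label{thm:decode}
For every effective graph there is a deterministic decoder that runs in time $\poly(t)\sum_{a=0}^t\Delta^{\rho_a}$ and outputs a vertex $\hat v_t$ with the following property. For some $\ell\ge0$, the vertex $\hat v_t$ is reachable from $v_{t-\ell}$ in exactly $\ell$ steps, and either $\ell=0$ or $(t-\ell,t]$ is noisy.
\end{theorem}

Thus the decoder is correct whenever no interval ending at $t$ is noisy. It runs in polynomial time whenever all noisy intervals have length $O(\log t)$.

\section{Applications}\label{sec:app}

We describe some state graphs of exponential growth that the theorems cover. The proofs are in Appendix~\ref{app:applications}.

\subsection{Turing Machines}

The configuration graph of a nondeterministic machine has an edge for each legal transition. The nondeterministic choices may represent input from the environment.

\begin{corollary}[Configuration graphs]\label{cor:tm}
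The configuration graph of any nondeterministic Turing machine with finitely many one-dimensional, single-head tapes is effective. In particular, it has explicit trajectory codes of every distance below one.
\end{corollary}

\subsection{Cayley Graphs}

Here a group element is named by any word in the generators that represents it.

\begin{corollary}[Cayley graphs]\label{cor:groups}
Let $\Gamma$ be a finitely generated group with a subgroup of finite index that embeds in a finitely generated right-angled Artin or Coxeter group. Then every Cayley graph of $\Gamma$ with a finite generating set is effective. In particular, it has explicit trajectory codes of every distance below one.
\end{corollary}

The hypothesis holds for $\Z^d$, for free groups and for their direct products. By theorems of Agol \cite{Agol} and of Haglund and Wise \cite{HW}, it also holds for the fundamental group of every closed hyperbolic $3$-manifold.

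\subsection{State Estimation over Noisy Channels}

The next statement extends the real-time estimation of \cite{ORS} from grids to all effective graphs.

\begin{corollary}[State estimation]\label{cor:channel}
Fix an effective graph, a discrete memoryless channel of positive capacity, and $\theta\in(0,1)$. There is an explicit encoder that uses the channel a constant number of times per step and depends only on the current vertex and the time. For every fixed walk and every $t$, the decoder runs in expected time $\poly(t)$, and the number $\ell$ in Theorem~\ref{thm:decode} satisfies $\mathbb P[\ell\ge k]\le\theta^k$ for all $k\ge1$.
\end{corollary}

\subsection{Unstable Plants}

Let $\lambda>1$ be rational, and let $x_0=0$ and $x_{t+1}=\lambda x_t+\xi_t$ with $|\xi_t|\le1$. A carry can change all the digits of $x_t$ at once, so the digits do not form a stack. A suitable representation comes from the hyperbolic plane.

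\begin{corollary}[Tracking an unstable plant]\label{cor:plant}
Fix $q\ge1$ and a discrete memoryless channel of positive capacity. There is an explicit encoder that uses the channel a constant number of times per step and depends only on $\lfloor x_t\rfloor$ and $t$, together with a decoder of expected running time $\poly(t)$, such that $\mathbb E|\hat x_t-x_t|^q$ is bounded uniformly in $t$ and in the fixed sequence $(\xi_t)$.
\end{corollary}

\section{Other Related Work}

Evans, Klugerman and Schulman \cite{EKS} built tree codes of rate $\Omega(1/\log n)$ and depth $n$ by sending one block code for each dyadic scale. Cohen, Haeupler and Schulman \cite{CHS} reached rate $\Omega(1/\log\log n)$, and Yankovitz \cite{Yan} obtained the same rate by shifting and adding binary vectors. Cohen, Schulman and Srivastava \cite{CSS} identified a barrier to improving these constructions. Constant rate was achieved in \cite{DO,Wang}, and Wang's codes also have an efficient decoder for adversarial errors.

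Restricting Theorem~\ref{thm:tree} to walks that append a letter at every step gives an explicit tree code. Our proof does not use \cite{DO,Wang}, but we claim no novelty for that case, or for combining scales by shifts as such. Dyadic blocks come from \cite{EKS}, and shifting and adding appears in \cite{Yan}. Handling different ranges of lags by different codes, with exhaustive search for the shortest range, is a standard device; see \cite{Bra,GHKRW,CHS}. The contribution here is the treatment of walks that stop and turn back.

\subsection*{Codes on graphs and control}
Our use of the local lemma in Appendix~\ref{app:short} adapts the existence proof of \cite{ORS}. The decoder is the stack algorithm of Zigangirov \cite{Zig} and Jelinek \cite{Jel}, with merging of paths. The protocol of Gupta and Zhang \cite{GZ} needs a list-decoding property called sensitivity, which we do not prove for our codes. Sahai and Mitter \cite{SM} use randomly labeled quantizers to stabilize unstable plants. Corollary~\ref{cor:plant} is deterministic, but it concerns estimation only.

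\section{Preliminaries}\label{sec:prelim}

Intervals are sets of integers, and logarithms are in base two. Implicit constants may depend on the alphabet $A$ and on the accuracy parameters.

To avoid special cases at the root, we pad words with zeros on the left. Let $B$ be a finite set with a distinguished element $0$. A \emph{stack} over $B$ of \emph{height} $n\in\Z$ is a sequence $v=(v_i)_{i\le n}$ with finitely many nonzero entries. Index $i$ has \emph{depth} $n-i$. The \emph{parent} $v^-$ is obtained by deleting $v_n$. The stacks form a tree $\T_B$, which contains $B^*$ with the same distances. A stack is \emph{zero} if all its entries are $0$.

We will build the code from labelings that are responsible only for a range of distances.

\begin{definition}[Separating labeling]
A labeling $f$ of $\T_A$ is $(r,R,\eta)$-separating if the following holds. For all $0\le a\le b$ and any two walks on the time interval $[a,b]$ with $v_a=v'_a$, there are at most $\eta(b-a)$ collisions $t\in(a,b]$ with $r\le\dist(v_t,v'_t)\le R$.
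\end{definition}

We also need ordinary block codes. The following is a standard consequence of concatenation \cite{For}.

\begin{lemma}[Block codes]\label{lem:block}
For every integer $c\ge1$ and every $\eta\in(0,1)$ there is a finite alphabet $\Sigma$ with the following property. For each $s\ge1$ there is a map $\Enc:\{0,1\}^{cs}\to\Sigma^s$, computable in time $\poly(s)$, such that the encodings of distinct messages agree in at most $\eta s$ positions.
\end{lemma}

\begin{proof}
Put $c'=\lceil6c/\eta\rceil$ and take $|\Sigma|^{\eta/3}\ge2^{c'+1}$. At most $2^m|\Sigma|^{m-\eta m/3}$ words of length $m$ agree with a given word in more than $\eta m/3$ positions. Hence greedy selection finds, in time $2^{O(m)}$, a code $\{0,1\}^{c'm}\to\Sigma^m$ with agreements at most $\eta m/3$. This handles bounded $s$.

For large $s$, let $m=\lceil\log s\rceil$ and $N=\lfloor s/m\rfloor$. The Reed--Solomon code of length $N$ and dimension $\lfloor\eta N/3\rfloor$ over $\F_{2^{c'm}}$ carries at least $cs$ bits. Concatenate it with the greedy code and pad to length $s$. Two codewords agree in at most $2\eta s/3+m\le\eta s$ positions.
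\end{proof}

\section{Codes on Trees: Proof of Theorem~\ref{thm:tree}}\label{sec:tree}

\subsection{Main Lemmas}

The first lemma covers an exponentially long range of distances at constant cost. The second covers very small distances by exhaustive search.

\begin{lemma}[Long distances]\label{lem:long}
For every $A$ and $\eta\in(0,1)$ there are a finite alphabet $\Sigma$ and an integer $C\ge8$ such that, for every $J\ge3$, the tree $\T_A$ has a $(CJ^4,2^J,\eta)$-separating labeling over $\Sigma$. Its value at $(v,t)\in A^*\times\N$ can be computed in time $\poly(2^J+|v|+t)$.
\end{lemma}

\begin{lemma}[Short distances]\label{lem:short}
For every $A$ and $\eta\in(0,1)$ there is a finite alphabet $\Sigma$ such that, for every $L\ge1$, the tree $\T_A$ has a $(1,L,\eta)$-separating labeling over $\Sigma$. Its value at $(v,t)\in A^*\times\N$ can be computed in time $2^{2^{O(L)}}\poly(|v|+t)$.
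\end{lemma}

We deduce the theorem first. Lemma~\ref{lem:long} is proved in Sections~\ref{sec:super} and~\ref{sec:long}, and Lemma~\ref{lem:short} in Appendix~\ref{app:short}.

\subsection*{Proof of Theorem~\ref{thm:tree}}

We may assume $\varepsilon<1$. Put $\eta=\varepsilon/12$. For $k\ge0$ define
\[
J_1=k+3,\qquad J_2=\lceil\log(CJ_1^4)\rceil,\qquad J_3=\lceil\log(CJ_2^4)\rceil,\qquad L=CJ_3^4.
\]
Let $F_k$ be the tuple formed by the labelings of Lemma~\ref{lem:long} for $J_1,J_2,J_3$ and the labeling of Lemma~\ref{lem:short} for $L$. Their four ranges cover $[1,2^{k+3}]$, so $F_k$ is $(1,2^{k+3},4\eta)$-separating. Its alphabet does not depend on $k$.

Set $\chi(v,t)=F_k(v,t)$ when $2^k\le t<2^{k+1}$, and let $\chi(\cdot,0)$ be constant. For large $t$ we have $2^{J_i}=O(t)$ and $L=O((\log\log\log t)^4)$, so $2^{2^{O(L)}}=t^{o(1)}$. Thus $\chi$ is explicit.

Suppose that $v_a=v'_a$, and let $b>a$ satisfy $2^{k_*}\le b<2^{k_*+1}$. At a time $t>a$ with $t<2^{k+1}$, the walks are at distance at most $2t<2^{k+3}$. Hence the number of collisions in $(a,b]\cap[2^k,2^{k+1})$ is at most $4\eta(\min\{b,2^{k+1}\}-a)$ whenever this set is nonempty. For $k<k_*$ we have
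\[
2^{k+1}-a\le2^{k+1-k_*}(2^{k_*}-a)\le2^{k+1-k_*}(b-a).
\]
Summing over $k\le k_*$ gives at most $12\eta(b-a)=\varepsilon(b-a)$ collisions in $(a,b]$. Apply this to each maximal interval $(a,b]\subseteq(0,T]$ on which the walks are apart. The sum of these bounds is the inequality of Definition~\ref{def:code}. \qed

\section{Superposition of Scales and the Packing Bound}\label{sec:super}

This section treats a walk on stacks whose entries are polynomials. In Section~\ref{sec:long} that walk will be the difference of the two walks we want to separate.

\subsection{Cells, Windows and Weights}

Fix integers $J\ge3$ and $K\ge1$, put $P=2^{J+1}$, and let $\F$ be a field with at least $2JKP$ elements. A \emph{cell} is an element of
\[
\C=\{e\in\F[X,z]:\deg_Xe<J,\ \deg_ze<J^2\}.
\]
For an integer $n$, define
\[
m_j(n)=2^j\big(\lfloor n/2^j\rfloor-1\big),\qquad W_j(n)=\big(m_{j+1}(n),\,m_j(n)\big].
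\]
We call $W_j(n)$ the \emph{window} of scale $j$, and we use the scales $2\le j\le J$. Note that
\begin{equation}\label{eq:m}
n-2^{j+1}<m_j(n)\le n-2^j .
\end{equation}
The following facts are immediate, with depths measured from height $n$.
\begin{enumerate}
\item[(W1)] The window $W_j(n)$ has $2^j$ or $2^{j+1}$ elements, and it is determined by $j$ and $m_j(n)$.
\item[(W2)] Every index in $W_j(n)$ has depth in $[2^j,2^{j+2})$.
\item[(W3)] Every index of depth in $[7,2^{J+1})$ lies in exactly one of $W_2(n),\dots,W_J(n)$.
\end{enumerate}

For a stack $E=(e_i)_{i\le n}$ over $\C$, set
\[
B_j(E)=\sum_{i\in W_j(n)}X^{J(m_j(n)-i)}\,e_i(X,z),\qquad D_j(E)=\deg_zB_j(E),
\]
where $\deg0=-\infty$. Different cells occupy different powers of $X$. Hence $D_j(E)$ is the largest $z$-degree of a cell in the window, and $\deg_XB_j(E)<J2^{j+1}$. We call $E$ \emph{visible} if $B_j(E)\ne0$ for some scale $j$.

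A \emph{weight} is an integer $w$ with $2J<w\le4J$. Choose distinct points $\alpha(\sigma,w,\kappa)\in\F$, indexed by $\sigma\in\Z/P\Z$, a weight $w$, and $1\le\kappa\le K$. For $\sigma\in\Z$ define
\begin{equation}\label{eq:Y}
Y(E,\sigma)=\Big(\sum_{j=2}^Jz^{wj}\,B_j(E)\big(\alpha(\sigma,w,\kappa),z\big)\Big)_{w,\kappa}.
\end{equation}
This is a list of $2JK$ polynomials in $z$ of degree less than $5J^2$. It therefore consists of $10KJ^3$ field elements, whereas a cell consists of $J^3$. On stacks of a given height, $Y(\cdot,\sigma)$ is linear.

\subsection{Main Lemmas}

The goal of the section is to show that $Y$ rarely vanishes along a walk.

\begin{lemma}[Few cancellations]\label{lem:core}
Let $E_a,\dots,E_b$ be a walk in $\T_\C$ such that $E_a$ is zero. Then at most $128(b-a)/K$ indices $\sigma\in(a,b]$ have $E_\sigma$ visible and $Y(E_\sigma,\sigma)=0$.
\end{lemma}

We say that scale $j$ \emph{leads} in a visible stack $E$ for the weight $w$ if
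\[
D_j(E)+wj>D_l(E)+wl\qquad\text{for every scale }l\ne j .
\]
If $j$ leads for some weight, then $D_j(E)$ is finite and
\begin{equation}\label{eq:lead}
\begin{aligned}
D_l(E)&<D_j(E)-2J(l-j)&&\text{for }l>j,\\
D_l(E)&<D_j(E)+4J(j-l)&&\text{for }l<j.
\end{aligned}
\end{equation}
In this case, let $u$ be the ancestor of $E$ of height $m_j(n)$, where $n$ is the height of $E$. We call $(j,u)$ a \emph{leading block} of $E$. By (W1), the pair $(j,u)$ determines $B_j(E)$.

\begin{lemma}[Ties are rare]\label{lem:ties}
In a visible stack, at least $J$ of the $2J$ weights have a leading scale.
\end{lemma}

\begin{lemma}[Packing bound]\label{lem:packing}
Let $E_0,\dots,E_N$ be a walk in $\T_\C$, and let $\mathcal B$ be the set of all leading blocks of $E_1,\dots,E_N$. Then
\[
\sum_{(j,u)\in\mathcal B}2^j\le32(N+P).
\]
If $E_0$ is zero, then the sum is at most $32N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
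Call an index \emph{bad} if it is counted in the lemma. Split $(a,b]$ into consecutive intervals of length $P$, the last possibly shorter. Consider one of them, of length $N$, and let $\mathcal B$ be the set of leading blocks of the stacks indexed by it. For $(j,u)\in\mathcal B$, let $Q_{j,u}\in\F[X]$ be the coefficient of the highest power of $z$ in the polynomial $B_j$ that $(j,u)$ determines. It is nonzero and has fewer than $J2^{j+1}$ roots.

Let $\sigma$ be a bad index in this interval. Let $w$ be a weight for which some scale $j$ leads in $E_\sigma$, and let $(j,u)$ be the corresponding block. In the $(w,\kappa)$ entry of \eqref{eq:Y}, only the summand of scale $j$ can contribute to the power $z^{D_j(E_\sigma)+wj}$. Its contribution is $Q_{j,u}(\alpha(\sigma,w,\kappa))$, which must therefore be zero.

By Lemma~\ref{lem:ties}, each bad index thus yields at least $JK$ points that are roots of polynomials $Q_{j,u}$. Since $N\le P$, different indices yield different points. By Lemma~\ref{lem:packing}, the number of bad indices in the interval is at most
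\[
\frac1{JK}\sum_{(j,u)\in\mathcal B}J2^{j+1}\le\frac{64(N+P)}K .
\]
For the first interval the bound is $64N/K$. There are at most $(b-a)/P$ other intervals, so the total is at most $128(b-a)/K$.
\end{proof}

It remains to prove the two lemmas on leading scales.

\subsection*{Proof of Lemma~\ref{lem:ties}}

Suppose that $j$ maximizes $D_l+wl$ over $l$, that $j'$ maximizes $D_l+w'l$, and that $w<w'$. Adding the inequalities
\[
D_j+wj\ge D_{j'}+wj',\qquad D_{j'}+w'j'\ge D_j+w'j
\]
gives $j\le j'$. So the maximizers move to the right as the weight increases, and each weight with more than one maximizer advances them by at least one. They lie in $[2,J]$, so there are at most $J-2$ such weights. \qed

\subsection*{Proof of Lemma~\ref{lem:packing}}

Each block will be charged to vertices of the tree that lie a little above it. For each $(j,u)\in\mathcal B$, choose a \emph{witness} $E\in\{E_1,\dots,E_N\}$ of which $(j,u)$ is a leading block, and let $n$ be its height. Charge the $2^{j-2}$ ancestors of $E$ whose heights $h$ satisfy
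\begin{equation}\label{eq:charge}
m_j(n)+2^{j-2}<h\le m_j(n)+2^{j-1}.
\end{equation}
These ancestors exist by \eqref{eq:m}, and they lie at distance less than $2^{j+1}\le P$ from $E$. Each of them is nonzero, since it contains the window $W_j(n)$.

\medskip
\noindent\textbf{Few vertices are charged.}
At most $N$ charged vertices belong to $\{E_1,\dots,E_N\}$. Let $p$ be any other charged vertex. The walk $E_1,\dots,E_N$ avoids $p$ and contains a strict descendant of $p$, so all its vertices are strict descendants of $p$. It follows that $p$ is $E_0$ or an ancestor of $E_0$. This is impossible if $E_0$ is zero.

In general, let $\mu$ be the least height among $E_1,\dots,E_N$. Then $p$ is an ancestor of $E_1$ with height in $(\mu-P,\mu)$, which leaves fewer than $P$ possibilities. So at most $N+P$ vertices are charged, and at most $N$ if $E_0$ is zero.

\medskip
\noindent\textbf{Each vertex is charged at most eight times.}
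Fix a vertex $p$ of height $h$. If $(j,u)$ charges $p$, then $u$ is the ancestor of $p$ whose height is the largest multiple of $2^j$ below $h$. So $p$ is charged by at most one block of each scale. We claim that it cannot be charged at two scales $j$ and $k$ with
\[
j+7\le k\le J-1.
\]
Given the claim, at most seven scales below $J$ charge $p$, and at most eight scales do in all.

Suppose that the claim fails. Let $E$ and $E'$ be the witnesses at scales $j$ and $k$, and let their heights be $n$ and $n'$. Both are descendants of $p$, so they have the same cells at all indices up to $h$. Put $D=D_j(E)$ and $D'=D_k(E')$. We compare these degrees in each of the two witnesses.

First choose $i\in W_j(n)$ whose cell has degree $D$. Then $i<h$. By (W1) and by \eqref{eq:charge} for both scales,
\[
i>m_j(n)-2^{j+1}>h-2^{j+2}\ge h-2^{k-2}>m_k(n').
\]
By \eqref{eq:m} and \eqref{eq:charge}, the depth of $i$ in $E'$ satisfies
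\[
2^{k-1}\le n'-h<n'-i<2^{k+1}.
\]
By (W3), the index $i$ lies in a window $W_l(n')$. We have $l<k$ because $i>m_k(n')$, and $l\ge k-2$ by (W2). Since scale $k$ leads in $E'$, the second line of \eqref{eq:lead} gives
\begin{equation}\label{eq:first}
D\le D_l(E')<D'+8J.
\end{equation}

Next choose $i'\in W_k(n')$ whose cell has degree $D'$. By (W1) and \eqref{eq:charge},
\[
2^{k-2}<h-i'<2^{k-1}+2^{k+1}.
\]
Since $0\le n-h<2^{j+1}$, the depth of $i'$ in $E$ satisfies
\[
2^{k-2}<n-i'<2^{k+2}\le2^{J+1}.
\]
By (W3), the index $i'$ lies in a window $W_l(n)$, and (W2) gives $l\ge k-3\ge j+4$. Since scale $j$ leads in $E$, the first line of \eqref{eq:lead} gives
\[
D'\le D_l(E)<D-8J.
\]
This contradicts \eqref{eq:first} and proves the claim.

\medskip
Counting the charges, we find that $\sum_{(j,u)\in\mathcal B}2^{j-2}$ is at most eight times the number of charged vertices. Both bounds follow. \qed

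\section{Long Distances: Proof of Lemma~\ref{lem:long}}\label{sec:long}

We group the letters of a stack into cells, and we spread one value of $Y$ over as many time steps as there are letters in a cell.

\subsection{The Labeling}

After enlarging $A$, we may assume that $A=\{0,1\}^\beta$ with $\beta\ge1$. Put $K=\lceil1024/\eta\rceil$. Let $\nu$ be the least multiple of $\beta$ with $2^\nu\ge2JKP$, and take $\F=\F_{2^\nu}$ in Section~\ref{sec:super}. Put $s=J^3\nu/\beta$, so that $J^3\le s=O(J^4)$. Writing coefficients in binary identifies $A^s$ with $\C$ and sends the all-zero word to $0$.

Let $v\in\T_A$ have height $h$, and put $H(v)=\lfloor h/s\rfloor$. For $i\le H(v)$, its $i$th cell consists of the letters with indices in $((i-1)s,is]$. Let $\bar v\in\T_\C$ be the stack of height $H(v)-1$ formed by the cells with $i\le H(v)-1$. Define the \emph{message}
\[
M(v,\sigma)=\big(H(v)\bmod P,\ Y(\bar v,\sigma)\big).
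\]
It has at most $(10K\beta+1)s$ bits. Let $\Enc$ be the code of Lemma~\ref{lem:block} for $c=10K\beta+1$ and accuracy $\eta/16$, with positions numbered from $0$. Set
\[
f(v,t)=\Enc\big(M(v,\lfloor t/s\rfloor)\big)_{t\bmod s}.
\]
The alphabet does not depend on $J$. The field has $2^{O(J)}$ elements and can be constructed by exhaustive search, so the running time is as claimed. We will show that $f$ is $(18s,2^J,\eta)$-separating, which proves the lemma.

\subsection{Counting Collisions}

Take two walks on $[a,b]$ with $v_a=v'_a$. If $b-a<9s$, they never reach distance $18s$, so assume $b-a\ge9s$. Extend both walks to all integer times by keeping them still before $a$ and after $b$. The times in $[\sigma s,(\sigma+1)s)$ form \emph{slot} $\sigma$. The interval $[a,b]$ meets the slots from $\sigma_0=\lfloor a/s\rfloor$ to $\sigma_1=\lfloor b/s\rfloor$, and their number is
\[
N\le(b-a)/s+2\le2(b-a)/s.
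\]

\noindent\textbf{Collisions with different messages.}
Within one slot, $H(v_t)$ takes at most two values. If it equals $H$ at some time of the slot, then the height stays above $(H-1)s$ throughout the slot, so the cells up to $H-1$ do not change. Thus each walk produces at most two messages in a slot. There are at most four pairs of messages, and each unequal pair causes at most $\eta s/16$ collisions. Altogether there are at most $\eta sN/4$ collisions of this kind.

\medskip
\noindent\textbf{Collisions with equal messages.}
Let $t$ be a time in slot $\sigma$ at which the messages are equal and the distance $\delta=\dist(v_t,v'_t)$ lies in $[18s,2^J]$. We have $|H(v_t)-H(v'_t)|\le2^J<P$, so the two values are equal, say to $H$.

Both heights lie in $[Hs,(H+1)s)$. Hence the last common ancestor has a height $h_0$ with
\[
Hs-2^{J-1}\le h_0\le(H+1)s-1-\delta/2\le(H-8)s-1.
\]
The stacks differ at index $h_0+1$. The cell containing that index has depth between $7$ and $2^{J-1}$ in $\bar v_t$. By (W3) and linearity,
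\begin{equation}\label{eq:bad}
\bar v_t-\bar v'_t\ \text{ is visible}\qquad\text{and}\qquad Y(\bar v_t-\bar v'_t,\sigma)=0.
\end{equation}

We now place these differences on two walks in $\T_\C$. For each $\sigma$, let $g_\sigma$ be the minimum of $H(v_\tau)$ and $H(v'_\tau)$ over the closed interval $\sigma s\le\tau\le(\sigma+1)s$. During this interval, the cells of both stacks with indices up to $g_\sigma$ do not change. Let $E_\sigma$ be the stack of height $g_\sigma$ formed by their differences.

The function $H$ changes by at most one in $s$ steps, so $|g_{\sigma+1}-g_\sigma|\le1$. Consecutive closed intervals share a time, so $E_\sigma$ and $E_{\sigma+1}$ agree wherever both are defined. Therefore $(E_\sigma)$ is a walk, and so is the sequence of parents $(E^-_\sigma)$. Both are zero at index $\sigma_0-1$, because the original walks coincide at all times up to $a$.

At the time $t$ in \eqref{eq:bad}, we have $H\in\{g_\sigma,g_\sigma+1\}$. Thus $\bar v_t-\bar v'_t$ equals $E_\sigma^-$ or $E_\sigma$. Apply Lemma~\ref{lem:core} to both walks on $[\sigma_0-1,\sigma_1]$. It shows that \eqref{eq:bad} occurs in at most $256N/K\le\eta N/4$ slots. These slots contain at most $\eta sN/4$ times.

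\medskip
The two kinds together give at most $\eta sN/2\le\eta(b-a)$ collisions at distances in $[18s,2^J]$. \qed

\section{Graphs Represented by Stacks: Proof of Theorem~\ref{thm:stacks}}

We first slow the stacks down to one step per unit of time. We may take $c$ to be a positive integer. For a word $u\in A^*$, let $\tilde u\in(A^c)^*$ consist of its first $\max\{\lfloor|u|/c\rfloor-1,0\}$ groups of $c$ letters. Let $R(u)$ be the rest of $u$, which has fewer than $2c$ letters. The pair $(\tilde u,R(u))$ determines $u$.

Suppose that $\dist(u,u')\le c$. Then $u$ and $u'$ have a common prefix of length at least $\max\{|u|,|u'|\}-c$. This prefix contains all the groups of both $\tilde u$ and $\tilde u'$. The lengths of $\tilde u$ and $\tilde u'$ differ by at most one, so these two words are equal or adjacent in $(A^c)^*$.

Let $\chi$ be the code of Theorem~\ref{thm:tree} on $(A^c)^*$ with distance $1-\varepsilon/d$. Label $(x,t)$ by
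\[
\Big(\chi\big(\widetilde{\psi_i(x)},t\big),\ R(\psi_i(x))\Big)_{1\le i\le d}.
\]
Two walks in $G$ with a common start give, for each $i$, two walks in $(A^c)^*$ with a common start. These are apart only when the original walks are apart. At a collision of the new labeling, all the remainders agree. Since $\psi$ is injective, the time is then a collision of $\chi$ for at least one $i$. Summing the bound of Definition~\ref{def:code} over $i$ proves the theorem. \qed

\section{Decoding: Proof of Theorem~\ref{thm:decode}}

The \emph{score} of a walk of length $r$ from $v_0$ is $r/3$ minus the number of its labels that disagree with the received word. The decoder stores one walk for each node $(x,r)$ that it has reached. It compares vertices by means of $\psi$, and it keeps a queue that initially contains $(v_0,0)$.

In each round it removes a node $(x,r)$ of largest score. If $r=t$, it outputs $x$ and stops. Otherwise it \emph{expands} the node by extending the stored walk along every edge $(x,y)$. If $(y,r+1)$ is new, or if the extension strictly improves its score, the decoder stores the extension and puts that node in the queue. A node has at most $t+1$ possible scores, so it is removed at most $t+1$ times.

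Write $\err(a,b]$ for the number of corrupted labels in $(a,b]$. We use the following observation. Suppose that $(v_a,a)$ has been expanded with score $S$, and put
\[
S_b=S+(b-a)/3-\err(a,b]\qquad(a\le b\le t).
\]
Then, until the decoder stops, the queue contains a node $(v_b,b)$ with $a<b\le t$ and score at least $S_b$. Indeed, take the least $b>a$ such that $(v_b,b)$ has not been expanded with a score of at least $S_b$. It exists because nodes at time $t$ are never expanded. The expansion of $(v_{b-1},b-1)$ ensured that $(v_b,b)$ has a stored score of at least $S_b$, so this node is still in the queue. In particular, the queue never empties.

Now let $(x,r)$ be removed with stored walk $u$. Let $a\le r$ be the last time with $u_a=v_a$, and suppose that $\ell=r-a\ge1$. The node $(v_a,a)$ was expanded earlier with the score $S$ of the prefix of $u$ up to time $a$.

Apply Definition~\ref{def:code} to $v$ and to the walk that follows $v$ until time $a$ and $u$ afterwards. It shows that the labels of $u$ and $v$ differ at $2\ell/3$ or more of the times in $(a,r]$. The score of $u$ is therefore at most $S-\ell/3+\err(a,r]$. By the observation, it is also at least $S_b$ for some $b\in(a,t]$. Hence
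\[
\err(a,r]+\err(a,b]\ge\frac{\ell+(b-a)}3 .
\]
It follows that $(a,\max\{r,b\}]$ is noisy, and so $\ell\le\rho_a$.

Every removed node is thus reached from some $(v_a,a)$ in at most $\rho_a$ steps. There are at most $\sum_a2\Delta^{\rho_a}$ such nodes, and each removal takes time $\poly(t)$. This gives the bound on the running time. For the final node we have $r=t\ge b$, so either $\ell=0$ or $(t-\ell,t]$ is noisy. \qed

\section{Concluding Remarks}

We constructed explicit trajectory codes with constant alphabet and distance arbitrarily close to one on undirected trees, and on all graphs that can be represented by stacks. The packing bound is what keeps the rate constant when a walk may stop or erase part of its state.

Two questions remain. Our decoder may take exponential time after a long adversarial burst, and we do not know how to decode these codes in polynomial time from a constant fraction of arbitrary errors. We also have no construction for a general succinctly described graph of bounded degree. Machines with a two-dimensional tape are a natural next case.

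\appendix

\section{Short Distances: Proof of Lemma~\ref{lem:short}}\label{app:short}

For a stack $v$, let $\pi(v)$ consist of its height modulo $L+1$ and its top $L$ letters. If $1\le\dist(v,v')\le L$, then $\pi(v)\ne\pi(v')$.

Let $Q$ be the image of $\T_A$ under $\pi$, with the edges it inherits. It is an undirected graph on $(L+1)|A|^L$ vertices, and each vertex has at most $\Delta=2|A|+1$ neighbors, counting itself. Any vertex can be reached from any other in exactly $2L$ steps: use $L$ steps to adjust the height, and then append the $L$ desired letters.

A \emph{test} of length $k\in[1,4L]$ consists of a residue $\tau\in\Z/4L\Z$ and two walks $q_0,\dots,q_k$ and $q'_0,\dots,q'_k$ in $Q$, where $q_0=q'_0$ and $q_i\ne q'_i$ for $i\ge1$. A map $\varphi:Q\times\Z/4L\Z\to\Sigma$ \emph{fails} the test if $\varphi(q_i,\tau+i)=\varphi(q'_i,\tau+i)$ for more than $\eta k/2$ indices $i\in[1,k]$.

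\medskip
\noindent\textbf{Some map fails no test.}
We use the Lov\'asz local lemma \cite[Chapter 5]{AS} in the following form. Consider finitely many events determined by independent variables. Suppose that there are numbers $x_e\in(0,1)$ such that each event $e$ has probability at most $x_e\prod_{e'}(1-x_{e'})$, the product being over the other events that share a variable with $e$. Then with positive probability no event occurs.

Take $|\Sigma|\ge(500\Delta^2)^{2/\eta}$, and choose the values of $\varphi$ independently and uniformly. A test of length $k$ involves $2k$ distinct variables, and it is failed with probability at most
\[
2^k|\Sigma|^{-\eta k/2}\le(250\Delta^2)^{-k}.
\]
A given variable appears in at most $2l\Delta^{2l}$ tests of length $l$. Assign $x_l=(4\Delta^2)^{-l}$ to the tests of length $l$. Since $1-x\ge e^{-2x}$ for $0\le x\le1/2$,
\[
x_k\prod_{l\ge1}(1-x_l)^{4kl\Delta^{2l}}\ge x_k\exp\Big(-8k\sum_{l\ge1}l4^{-l}\Big)\ge(4e^4\Delta^2)^{-k}\ge(250\Delta^2)^{-k}.
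\]
So some $\varphi$ fails no test. There are $2^{2^{O(L)}}$ maps and $2^{O(L)}$ tests, so exhaustive search finds the lexicographically first such $\varphi$ in the stated time. Set $f(v,t)=\varphi(\pi(v),t)$.

\medskip
\noindent\textbf{The labeling is separating.}
Take two walks on $[a,b]$ with a common start, and project them to $Q$. Consider a maximal interval in $(a,b]$ on which the projections are apart, and let $k$ be its length. Split it into pieces of length $2L$, the last possibly shorter. The first piece is preceded by a common vertex, so it forms a test.

For a later piece, precede its two starting vertices by walks of $2L$ steps from a common vertex, and begin at the last time these walks coincide. This gives a test that contains the piece and is longer by at most $2L$. There are at most $k/(2L)$ later pieces, so the lengths of all these tests add up to at most $2k$.

The interval therefore contains at most $\eta k$ times with equal labels. Every collision at a distance in $[1,L]$ lies in such an interval. Summing over the intervals proves the lemma. \qed

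\section{Proofs of the Applications}\label{app:applications}

\subsection*{Proof of Corollary~\ref{cor:tm}}

For each tape, use one stack for the part to the left of the head and one for the part to the right. Each has its top next to the head and its bottom at the farthest nonblank letter. Record the head position $p$ by two more stacks, of heights $\max\{p,0\}$ and $\max\{-p,0\}$. A last stack, of height one, holds the control state and the scanned letters.

These stacks determine the configuration and can serve as its name. A transition moves each of them by distance at most two. The other conditions for an effective graph are immediate. \qed

\subsection*{Proof of Corollary~\ref{cor:groups}}

First let $\Gamma$ be a right-angled Artin or Coxeter group with its standard generators. The representation below is a variant of the pilings of \cite{CGW}. Call a word \emph{reduced} if it is a shortest word for its element. We use two facts from the normal form theorem for graph products \cite{Green}.
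\begin{enumerate}
\item Two reduced words for the same element differ by swaps of adjacent commuting letters.
\item If $u$ is reduced and $ux$ is not, where $x$ is a generator or its inverse, then $u=u_1x^{-1}u_2$, where every letter of $u_2$ commutes with $x$ and differs from $x^{\pm1}$. The word $u_1u_2$ is a reduced word for $ux$.
\end{enumerate}

Let $y$ and $y'$ be generators that are equal or do not commute. Define $\psi_{y,y'}(g)$ by deleting from a reduced word for $g$ all letters other than $y^{\pm1}$ and $y'^{\pm1}$. This is well defined by (1). By (2), it is computable in polynomial time, and right multiplication by a generator moves it by distance at most one. The projection lemma for partially commutative words \cite{DM} states that these projections determine a word up to swaps of adjacent commuting letters. So $\psi$ is injective, and it is a stack representation.

The inclusion of a finitely generated subgroup is injective and Lipschitz, so the subgroup inherits a representation.

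Finally, suppose that $\Gamma$ has such a subgroup $\Gamma_0$ of finite index, and fix a set of right coset representatives. Write $g=g_0r$, with $g_0\in\Gamma_0$ and $r$ a representative. Right multiplication by a generator changes $r$ and multiplies $g_0$ on the right by one of finitely many elements. This rule also computes $(g_0,r)$ from a word for $g$. Represent $g$ by the stacks of $g_0$ and one more stack that holds $r$. Neighbors are listed by appending a letter to the name, so the graph is effective. \qed

\subsection*{Proof of Corollary~\ref{cor:channel}}

Choose $p>0$ so that $\gamma=2p^{1/6}\le\min\{\theta/2,1/(2\Delta)\}$. The channel has positive capacity, so it has a fixed block code with one codeword for each label and maximal error probability at most $p$. Send each label with this code. The corruptions are independent, and a given interval of length $r$ is noisy with probability at most $2^rp^{r/6}=\gamma^r$. Therefore
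\[
\mathbb E\,\Delta^{\rho_a}\le1+\sum_{r\ge1}(\Delta\gamma)^r\le2,
\qquad
\mathbb P[\ell\ge k]\le\sum_{r\ge k}\gamma^r\le2\gamma^k\le\theta^k .
\]
Both claims now follow from Theorem~\ref{thm:decode}. \qed

\subsection*{Proof of Corollary~\ref{cor:plant}}

Let $G$ have vertex set $\Z\times\N$, with an edge from $(y,t)$ to $(y',t+1)$ whenever $|y'-\lambda y|\le\lambda+2$. We name a vertex by $y$ in binary and $t$ in unary. The sequence $(\lfloor x_t\rfloor,t)$ is a walk in $G$. We construct a stack representation of $G$, after which it is clear that $G$ is effective.

Map $(y,t)$ to the point $\zeta(y,t)=\lambda^{-t}(y+\sqrt{-1})$ of the hyperbolic upper half-plane. Scalings and real translations are isometries, so the endpoints of an edge are mapped to points at bounded distance. Fix a compact right-angled pentagon $\Pi$ with algebraic vertices. The reflections in its sides generate a right-angled Coxeter group $\Gamma$ with fundamental domain $\Pi$.

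Starting from $\zeta(y,t)$, repeatedly reflect in the first side of $\Pi$ whose line strictly separates the current point from the interior of $\Pi$. Each reflection reduces by one the number of mirror lines of $\Gamma$ that strictly separate the point from that interior. Initially this number is $O(1+t+\log(|y|+2))$, because a geodesic segment of length $r$ crosses $O(1+r)$ mirror lines. With exact arithmetic in a fixed number field, we thus compute in polynomial time a word for an element $g(y,t)$ such that $\zeta(y,t)\in g(y,t)\Pi$.

The action of $\Gamma$ is proper and cocompact, so the endpoints of an edge give elements at bounded word distance. If $g(y,t)=g(y',t')$, then the two points are at distance at most the diameter of $\Pi$. This bounds $|t-t'|$, and when $t=t'$ it also bounds $|y-y'|$. So for a large constant $M$, the vertex $(y,t)$ is determined by $g(y,t)$ and the residues of $y$ and $t$ modulo $M$. The stacks of $g(y,t)$ from Corollary~\ref{cor:groups}, with one more stack for the residues, form the required representation.

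Apply Corollary~\ref{cor:channel} with $\theta=\lambda^{-q}/2$, and let $\hat x_t$ be the first coordinate of the decoded vertex. The first coordinates of two walks of $\ell$ steps from the same vertex differ at the end by at most $2(\lambda+2)\lambda^\ell/(\lambda-1)$. Hence $|\hat x_t-x_t|=O(\lambda^\ell)$, and
\[
\mathbb E|\hat x_t-x_t|^q=O\Big(\sum_{k\ge0}\lambda^{qk}\theta^k\Big)=O(1).
\]
\qed

\end{document}
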